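# Super-Brownian motion is the unique strong solution to an SPDE in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong proved that super-Brownian motion on the line is the pathwise unique strong solution to an SPDE in which white noise acts on the population through its quantile function. We prove this in every dimension, with the quantile function replaced by a nonanticipating labeling of the population. The noise used by the equation generates exactly the filtration of the process. The same holds for the Fleming–Viot process, whose filtration is therefore Brownian, and for historical Brownian motion.

## 1. Introduction

Fix $d\ge1$, and write $\mathcal M(E)$ for the finite measures on a Polish space $E$, with the weak topology. Let $W$ be a white noise on $\mathbb R_+\times\mathbb R_+$ with intensity $ds\,da$, relative to a filtration $(\mathcal F_t)$. This paper concerns the following stochastic partial differential equation (SPDE) for an $\mathcal M(\mathbb R^d)$-valued process: for $f\in C_b^2(\mathbb R^d)$,

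$$X_t(f)=\mu(f)+\int_0^tX_s(\tfrac12\Delta f)\,ds+\int_0^t\!\!\int_0^{X_s(1)}f\Big(q_s\big(X,\tfrac{a}{X_s(1)}\big)\Big)W(ds\,da).\tag{1.1}$$

The individuals alive at time $s$ carry labels $a\in(0,X_s(1)]$. The noise acts on the labels, and the coefficient $q$ gives the position of each label.

**Definition 1.1.** A *rule* on $E$ is a Borel map $q_t(w,a)\in E$ of $t\ge0$, $w\in C(\mathbb R_+,\mathcal M(E))$ and $a\in(0,1]$ with two properties. It depends on $w$ only through $(w_s)_{s\le t}$, and $q_t(w,\cdot)$ maps Lebesgue measure to $w_t/w_t(1)$ whenever $w_t\ne0$.

A *solution* is a continuous adapted process that satisfies the equation. The equation is *strongly well posed* if, for every white noise $W$ on any stochastic basis, it has exactly one solution, and this solution is adapted to the filtration of $W$.

Equation (1.1) uses only the part of $W$ below the total mass $Z_s=X_s(1)$. We record that part as

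$$V_t(\phi)=\int_0^t\!\!\int_0^{Z_s}\phi(a/Z_s)\,W(ds\,da),\qquad\phi\in L^2(0,1).\tag{1.2}$$

Our main result is the following.

**Theorem 1.2.** *Let $d\ge2$. There is a rule $q$ on $\mathbb R^d$ such that (1.1) is strongly well posed for every $\mu\in\mathcal M(\mathbb R^d)$. The solution is a super-Brownian motion, and it generates the same filtration as $V$. Given $\delta>0$, the rule can be chosen so that $q_t(w,\cdot)$ depends on $w$ only through its restriction to $[(t-\delta)^+,t]$.*

Dividing $dV$ by $\sqrt Z$, we see that the filtration of super-Brownian motion is that of a sequence of independent Brownian motions, stopped at extinction.

Here is the idea of the proof. Without spatial motion, (1.1) reduces to the flow of Dawson and Li [7], which builds a genealogy from $W$. To add the motion, let the label of an individual within its family prescribe its displacement during each time step of length $2^{-N}$. This gives convergence in law, but we need convergence in probability.

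To obtain it we relabel the exceptionally large families. The empirical law of the paths in such a family is close to Wiener measure. Its members can therefore be relabeled so that the path is almost a fixed function of the label, whatever happened at finer scales. Large families are rare, but they occur at every scale, and together they cover almost all of an ancestral line. This makes the population a nonanticipating functional of $W$. A category argument then replaces the resulting labeling, which depends on $W$, by a rule that depends on $X$ alone.

The motivation is the old problem of building super-Brownian motion (SBM) from a given noise. For $d=1$, its density solves $\partial_tv=\frac12\Delta v+\sqrt v\,\dot B$ (Konno and Shiga [15], Reimers [21]). Pathwise uniqueness for equations of this type holds when the coefficient is Hölder of order at least $3/4$ (Mytnik and Perkins [19], Li, Xiong and Yang [18]). For the square root, Li and Sun [17] have recently shown that it fails, even among nonnegative solutions.

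The closest earlier work is that of Xiong [24], who obtained a strongly well posed equation by passing to the distribution function of $X_t$. Up to the choice of origin for the labels, his equation is (1.1) with $d=1$ and with $q_t(w,\cdot)$ the quantile function of $w_t/w_t(1)$. It has been extended to other motions, branching mechanisms and interactions; see, for example, [14, 23]. These arguments use the order of the real line. For $d\ge2$ there is no such order, and there is no density either [6]. To our knowledge, no white noise equation with a strong solution was known in these dimensions.

The Brownian snake [16] and the lookdown construction [9] do not provide one, because their input reveals the future of the population. Nor is the existence of such an equation a formal consequence of uniqueness in law. Walsh's Brownian motion with three rays is not a strong solution of any equation driven by Brownian motions (Tsirelson [22]), and a Brownian filtration can cease to be Brownian under an equivalent change of measure [10].

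Our second result concerns the Fleming–Viot (FV) process, treated for $d=1$ in [24]. With $W$ a white noise on $\mathbb R_+\times(0,1]$, consider probability-valued solutions of

$$X_t(f)=\mu(f)+\int_0^tX_s(\tfrac12\Delta f)\,ds+\int_0^t\!\!\int_0^1\big(f(q_s(X,a))-X_s(f)\big)W(ds\,da).\tag{1.3}$$

The noise used here is $V^\circ_t(\phi)=W_t(\phi-\int_0^1\phi)$.

**Theorem 1.3.** *Let $d\ge2$. There is a rule such that (1.3) is strongly well posed for every probability measure $\mu$. The solution is an FV process and generates the same filtration as $V^\circ$. In particular, the filtration of the FV process is generated by a sequence of independent Brownian motions.*

The third result includes the genealogy. Let $\mathbb C=C(\mathbb R_+,\mathbb R^d)$ and $y^t=y(\cdot\wedge t)$, and identify points with constant paths. For bounded Borel $F$ on $\mathbb C$, let $F_t(y)$ be the mean of $F$ at a path that follows $y$ until time $t$ and is Brownian afterward. Consider $\mathcal M(\mathbb C)$-valued solutions, with $H_t$ carried by paths stopped at $t$, of

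$$H_t(F_t)=\mu(F_0)+\int_0^t\!\!\int_0^{H_s(1)}F_s\Big(q_s\big(H,\tfrac a{H_s(1)}\big)\Big)W(ds\,da),\qquad F\in C_b(\mathbb C).\tag{1.4}$$

**Theorem 1.4.** *Let $d\ge1$. There is a rule on $\mathbb C$ such that (1.4) is strongly well posed for every $\mu\in\mathcal M(\mathbb R^d)$. The solution is a historical Brownian motion [8], and it generates the same filtration as $V$.*

Section 2 analyzes the relabeling of one family. Section 3 constructs historical Brownian motion from white noise. Section 4 turns such a construction into a strongly well posed equation, and Section 5 proves the three theorems.

All filtrations are augmented in the usual way, and $\mathcal F^X$ is the one generated by $X$. We assume $\mu\neq0$, the other case being trivial. We use the following elementary fact several times.

**(I)** If $\xi$ is $\mathcal A\vee\mathcal B$-measurable and $\mathcal B$ is independent of $\sigma(\xi)\vee\mathcal A$, then $\xi$ is $\mathcal A$-measurable.

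Our rules are obtained by successive approximation, and they have memory, although it can be made arbitrarily short. We do not know whether a rule depending only on $X_t$ can give pathwise uniqueness when $d\ge2$.

## 2. Sorting of families

Let $\mathbb C_1$ be the space of continuous paths $y:[0,1]\to\mathbb R^d$ with $y(0)=0$. Give it the supremum norm, and let $\gamma$ be Wiener measure. The rescaled concatenation

$$(y\oplus y')(s)=2^{-1/2}\big[y(2s\wedge1)+y'((2s-1)^+)\big]$$

maps $\gamma\otimes\gamma$ to $\gamma$.

A *mark* is a measurable map $D:(0,1]\to\mathbb C_1$, up to null sets. We write $\nu_D$ for its law under Lebesgue measure. Marks form a complete separable space for the metric

$$\varrho(D,D')=\int_0^1\big(\|D(a)-D'(a)\|\wedge1\big)\,da.$$

Random marks are taken in jointly measurable versions.

By the theorem of Blackwell and Dubins [2], one can assign to each probability measure $\nu$ on $\mathbb C_1$ a mark $T_\nu$ with law $\nu$, so that $\nu\mapsto T_\nu$ is continuous from the weak topology to $\varrho$. Put $g=T_\gamma$. To *sort* a mark $D$ means to replace it by $T_{\nu_D}$. This does not change $\nu_D$.

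A *Brownian family* is a random pair $(m,D)$, where $m$ is standard exponential, $D$ is a mark, and $E[\nu_D\mid m]=\gamma$. It describes the descendants of one ancestor over one time interval: $m$ is their rescaled mass, and $D(a)$ is the rescaled path of the member with relative label $a$.

**Gluing with threshold $K$.** Let $(m_i,D_i)$, $i\ge0$, be independent copies of a Brownian family. Given these, let $k$ be Poisson with mean $m_0$, and let $U_1,U_2,\dots$ be independent uniform variables. Condition on $k\ge1$, and set

$$m=\tfrac12(m_1+\dots+m_k),\qquad\pi_i=m_i/(2m).$$

Cut $(0,1]$ into intervals $J_1,\dots,J_k$ of lengths $\pi_1,\dots,\pi_k$, placed in the order of $U_1,\dots,U_k$. At the point of $J_i$ with relative position $a$, let $D$ take the value

$$D_0(U_i)\oplus D_i(a).$$

Finally, sort $D$ if $m\ge K$.

Write $\mathcal S=\sigma(k,m_0,m_1,\dots)$. Given $\mathcal S$, all the $D_i$ and $U_i$ are independent, and $D_i$ has its conditional law given $m_i$.

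**Lemma 2.1.** *The glued pair $(m,D)$ is a Brownian family. Moreover,*

$$E\Big[\sum_i\pi_i^2\,\Big|\,m\Big]\le\sqrt{2/m},\qquad E[m_0^{-1/2}\mid m]\le\sqrt{2/m},\qquad P(m_0\ge K\mid m)\ge e^{-2K}.$$

*Proof.* Before the conditioning, $P(k\ge1)=1/2$. The joint density of $(m_0,k,m)$ is therefore

$$\frac{2^{k+1}m_0^ke^{-2m_0}}{k!}\cdot\frac{m^{k-1}e^{-m}}{(k-1)!}\cdot e^{-m}.$$

So $m$ is standard exponential. Given $m$, the variable $k-1$ is Poisson with mean $m$, and hence $E[1/k\mid m]\le1/m$.

Given $(k,m)$, the variable $m_0$ is gamma with shape $k+1$ and rate 2, and $(\pi_i)$ is uniform on the simplex. Thus $E[1/m_0\mid k,m]=2/k$ and $E[\sum\pi_i^2\mid k,m]=2/(k+1)$, and $m_0$ dominates an exponential variable of rate 2. The three bounds follow, using Jensen's inequality and $\sum\pi_i^2\le1$.

Finally, $E[\nu_D\mid\mathcal S]$ is the image of $\gamma\otimes\gamma$ under $\oplus$, which is $\gamma$. ∎

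Given thresholds $K_0,K_1,\dots$, define Brownian families $(m,D_n^N)$, $0\le n\le N$, by downward induction on the *level* $n$. Put $D_N^N=g$, and obtain level $n$ from level $n+1$ by gluing with threshold $K_n$. Different values of $N$ are coupled by using the same masses, the same $k$ and the same $U_i$ in every gluing that they share.

We first show that sorting a large family gives almost the fixed mark $g$.

**Lemma 2.2.** *There is a function $\eta$, independent of $n$, $N$ and the thresholds, such that $\eta(K)\to0$ as $K\to\infty$ and, for $D=D_n^N$,*

$$E\Big[\int_0^1\|T_{\nu_D}(a)-g(a)\|^2da\,\Big|\,m\Big]\le\tfrac14\eta(K)\quad\text{on }\{m\ge K\}.$$

*Proof.* For a step function $\lambda:[0,1]\to\mathbb R^d$, let $\chi_\lambda(y)=\exp(i\int\lambda\cdot dy)$. We claim that

$$\operatorname{Var}\big(\nu_D(\chi_\lambda)\mid m\big)\le5\|\lambda\|_\infty^2\,m^{-1/2}.\tag{2.1}$$

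At level $N$ the variance is zero. For the induction step, let $\lambda'(s)=2^{-1/2}\lambda(s/2)$ and $\lambda''(s)=2^{-1/2}\lambda((1+s)/2)$. Then

$$\nu_D(\chi_\lambda)=\sum_{i=1}^k\pi_i\zeta_i,\qquad\zeta_i=\chi_{\lambda'}(D_0(U_i))\,\nu_{D_i}(\chi_{\lambda''}).$$

Given $\mathcal S$ and $D_0$, the $\zeta_i$ are independent with common mean $\nu_{D_0}(\chi_{\lambda'})\gamma(\chi_{\lambda''})$. Also,

$$\operatorname{Var}(\zeta_i\mid\mathcal S)\le1-|\gamma(\chi_\lambda)|^2\le\|\lambda\|_\infty^2.$$

Decomposing the variance according to $D_0$ and using the induction hypothesis gives

$$\operatorname{Var}\big(\nu_D(\chi_\lambda)\mid\mathcal S\big)\le\|\lambda\|_\infty^2\Big(\sum_i\pi_i^2+\tfrac52m_0^{-1/2}\Big).$$

The conditional mean given $\mathcal S$ is constant. Since $\frac72\sqrt2<5$, Lemma 2.1 yields (2.1).

Now consider all random probability measures $\nu$ with mean $\gamma$ such that $\operatorname{Var}\nu(\chi_\lambda)\le5\|\lambda\|_\infty^2K^{-1/2}$ for every $\lambda$ with rational values and jump times. Let $\eta(K)/4$ be the supremum of $E\int\|T_\nu-g\|^2da$ over them.

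Take such measures $\nu_j$ with $K_j\to\infty$. Their laws are tight, because their mean is fixed. Every limit point agrees a.s. with $\gamma$ on the countably many $\chi_\lambda$, and hence equals $\gamma$. So $\nu_j\to\gamma$ and $\varrho(T_{\nu_j},g)\to0$ in probability. Under $P\otimes da$ each $T_{\nu_j}(a)$ has law $\gamma$, so the squared norms are uniformly integrable. Therefore $\eta(K)\to0$. ∎

Fix $N\le N'$. For $n\le N$, we compare the two marks by

$$e_n(m)=\sup_{s\in[0,1]\cap\mathbb Q}E\Big[\int_0^1\big|D_n^N(a)(s)-D_n^{N'}(a)(s)\big|^2da\,\Big|\,m\Big].$$

Put $\bar e_n=\operatorname{ess\,sup}e_n$ and $\rho_n=E\varrho(D_n^N,D_n^{N'})$. Both families are Brownian, so $\bar e_n\le4d$.

**Lemma 2.3.** *If $n<N$ and $K_n=K_{n+1}=K$, then*

$$(\bar e_n-\eta(K))^+\le\big(1-\tfrac12e^{-2K}\big)(\bar e_{n+1}-\eta(K))^+.$$

*Proof.* At levels $n$ and $n+1$, both marks are sorted on $\{m\ge K\}$; note that $g$ is already sorted. By Lemma 2.2, $e_n$ and $e_{n+1}$ are at most $\eta(K)$ there.

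On $\{m<K\}$ there is no sorting. The difference of the two marks on $J_i$ is then

$$(D_0-D_0')(U_i)\oplus(D_i-D_i')(a),$$

where primes refer to $N'$. Given $\mathcal S$, the two pieces are independent and the first has mean zero. The cross term vanishes, and so

$$e_n(m)\le\tfrac12E[e_{n+1}(m_0)\mid m]+\tfrac12\bar e_{n+1}.$$

Insert the bound $e_{n+1}(m_0)\le\eta(K)+(\bar e_{n+1}-\eta(K))^+1_{\{m_0<K\}}$, and use the last estimate of Lemma 2.1. ∎

**Lemma 2.4.** *For every $\varepsilon>0$ there is $\varepsilon'>0$, independent of $n,N,N'$ and the thresholds, such that*

1. *$\bar e_n\le\varepsilon'$ implies $\rho_n\le\varepsilon$;*
2. *$\rho_{n+1}\le\varepsilon'$ implies $\rho_n\le\varepsilon$.*

*Proof.* Under $P\otimes da$ both marks have law $\gamma$. Comparing them at the times $j/l$, $1\le j\le l$, gives

$$\rho_n\le l\sqrt{\bar e_n}+2\int\sup_{|s-s'|\le1/l}|y(s)-y(s')|\,\gamma(dy).$$

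This proves the first assertion.

Before sorting, the $\varrho$-distance of the glued marks is at most

$$\sum_i\pi_i\big[\|D_0(U_i)-D_0'(U_i)\|\wedge1+\varrho(D_i,D_i')\big].$$

The conditioning event has probability $1/2$, and $Ek=2$ after conditioning. So this sum has mean at most $4\rho_{n+1}$.

The Kantorovich distance between $\nu_D$ and $\nu_{D'}$, for the truncated norm, is at most $\varrho(D,D')$. All random measures with mean $\gamma$ lie in one compact set, outside an event of arbitrarily small probability. The map $T$ is uniformly continuous on that set. This proves the second assertion. ∎

**Proposition 2.5.** *The thresholds can be chosen so that, for every $n$, the marks $D_n^N$ converge in probability as $N\to\infty$.*

*Proof.* Let $n_1=0$, and suppose $n_j$ has been chosen. By Lemma 2.4 there is $\varepsilon_j>0$ such that $\bar e_{n_j}\le\varepsilon_j$ implies $\rho_n\le2^{-j}$ for all $n\le n_j$.

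Choose $K$ with $\eta(K)\le\varepsilon_j/2$. Then choose $n_{j+1}>n_j$ with

$$4d\big(1-\tfrac12e^{-2K}\big)^{n_{j+1}-n_j-1}\le\varepsilon_j/2,$$

and set $K_n=K$ for $n_j\le n<n_{j+1}$.

If $N,N'\ge n_{j+1}$, Lemma 2.3 gives $\bar e_{n_j}\le\varepsilon_j$, whatever the later thresholds are. Hence $(D_n^N)_N$ is Cauchy in probability. ∎

These thresholds are fixed from now on.

## 3. Existence of a strong construction

For $s,a\ge0$, consider the equation

$$Y_{s,t}(a)=a+\int_s^t\!\!\int_0^{Y_{s,r}(a)}W(dr\,db),\qquad t\ge s.\tag{3.1}$$

We use the following facts from [7, Section 3]; such flows of subordinators go back to [1]. Equation (3.1) has a pathwise unique nonnegative strong solution, and solutions are ordered like their initial values. For $h=t-s>0$, the process $a\mapsto Y_{s,t}(a)$ is a subordinator with Laplace exponent $\lambda/(1+\lambda h/2)$. It is therefore compound Poisson, with rate $2/h$ and exponential jumps of mean $h/2$. By uniqueness, $Y_{s,t}=Y_{r,t}\circ Y_{s,r}$ a.s. for $s<r<t$.

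A nonempty interval $(Y_{s,t}(a-),Y_{s,t}(a)]$ is called a *family* of $(s,t]$, with *root* $a$. The root of the family containing $b$ is

$$A_{s,t}(b)=\inf\{a\in\mathbb Q_+:Y_{s,t}(a)\ge b\}.$$

Put $Z_t=Y_{0,t}(\mu(1))$, and define $V$ by (1.2). Note that $Z=\mu(1)+V(1)$. For bounded $\mathcal F_s\otimes\mathcal B(\mathbb R_+)$-measurable $G$,

$$\int_0^{Z_t}G(A_{s,t}(b))\,db=\int_0^{Z_s}G(a)\,da+\int_s^t\!\!\int_0^{Z_r}G(A_{s,r}(b))\,W(dr\,db).\tag{3.2}$$

Indeed, for $G=1_{[0,a]}$ this is (3.1) started from $a\wedge Z_s$, and the monotone class theorem gives the general case.

Let $\mathbb M_t$ be the measure $P(d\omega)1_{\{b\le Z_t\}}db$. By (3.2), $A_{s,t}$ maps $\mathbb M_t$ to $\mathbb M_s$ on $\mathcal F_s\otimes\mathcal B(\mathbb R_+)$.

**Theorem 3.1.** *Let $d\ge1$. There is an $\mathcal F^V$-predictable field of paths $Q_t(b)\in\mathbb C$, $0<b\le Z_t$, stopped at time $t$, with the following property. If $H_t$ is the image of Lebesgue measure on $(0,Z_t]$ under $Q_t$, then for every $t$ and every bounded Borel $F$,*

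$$H_t(F_t)=\mu(F_0)+\int_0^t\!\!\int_0^{Z_s}F_s(Q_s(b))\,W(ds\,db)\quad\text{a.s.}\tag{3.3}$$

*The process $H$ is a version of historical Brownian motion relative to $(\mathcal F_t)$.*

*Proof.* **Step 1: marking the families.** A dyadic interval of level $n\ge0$ is an interval $I=(j2^{-n},(j+1)2^{-n}]$. Write the length of a family of $I$ as $|I|m/2$.

Let $I'$ and $I''$ be the two halves of $I$. Each family of $I$ comes from one family of $I'$, of length $|I|m_0/4$, say. It is the union of those families of $I''$ whose roots lie in this family of $I'$, placed in the order of their roots. The two halves are independent. Hence the number of these roots is Poisson with mean $m_0$, conditioned to be positive, and their relative positions are uniform. This is exactly the gluing of Section 2.

Give every family of level $N$ the mark $g$, and mark the families of the levels $n<N$ by gluing. By induction and the marking theorem for Poisson processes, the families of an interval of level $n$ have independent marks, distributed as in Section 2, jointly in $N$.

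Let $D_I^N(b)$ be the value of the mark of the family containing $b$, at the relative position of $b$. By Proposition 2.5, $D_I^N$ converges in $\mathbb M_t$-measure, where $t$ is the right end of $I$.

**Step 2: the approximations.** For $I=(s,s+h]$, $y\in\mathbb C$ and $z\in\mathbb C_1$, define the path $y*_Iz$ as follows. It equals $y$ on $[0,s]$, equals $y(s)+\sqrt h\,z((\cdot-s)/h)$ on $I$, and is constant afterward.

Let $R_0^N=R_0$ be a fixed map that sends Lebesgue measure on $(0,Z_0]$ to $\mu$. For a positive multiple $t$ of $2^{-N}$, let $I=(s,t]$ be the longest dyadic interval ending at $t$, and put

$$R_t^N(b)=R_s^N(A_{s,t}(b))*_ID_I^N(b),\qquad b\le Z_t.\tag{3.4}$$

For $t>0$, let $t_n$ be the largest multiple of $2^{-n}$ strictly below $t$. Define

$$Q_t^N=R_{t_N}^N\circ A_{t_N,t}.$$

Either $t_{n+1}=t_n$, or $(t_n,t_{n+1}]$ is the longest dyadic interval ending at $t_{n+1}$. Hence (3.4) and the flow property give

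$$Q_t^N(b)^{t_n}=R_{t_n}^N(A_{t_n,t}(b)),\qquad n\le N.\tag{3.5}$$

**Step 3: their equation.** We claim that for a positive multiple $t$ of $2^{-N}$,

$$\int_0^{Z_t}F_t(R_t^N(b))\,db=\int_0^{Z_t}F_{t_N}(Q_t^N(b))\,db.\tag{3.6}$$

For any dyadic interval $I=(s,t]$ of level at most $N$, denote the right side of (3.4) by $R^I$. For the longest such interval, $R^I=R_t^N$. For the shortest, all the marks equal $g$, which has law $\gamma$, so $\int F_t(R^I)\,db$ is the right side of (3.6).

Now let $I$ have halves $I'$ and $I''$. Then $I'$ is the longest dyadic interval ending at the midpoint of $I$. So $R^{I''}$ equals $R^I$ computed with the marks of $I$ taken before sorting. All members of a family of $I$ share their path up to time $s$, and sorting preserves the law of the mark. Thus $R^I$ and $R^{I''}$ have the same image measure. This proves (3.6).

Use (3.2) between the multiples of $2^{-N}$, and (3.6) at these times. Adding up gives

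$$\int_0^{Z_t}F_{t_N}(Q_t^N(b))\,db=\mu(F_0)+\int_0^t\!\!\int_0^{Z_s}F_{s_N}(Q_s^N(b))\,W(ds\,db).\tag{3.7}$$

Taking expectations, we see that under $\mathbb M_t$ the path $Q_t^N$ is a Brownian motion with initial measure $\mu$, stopped at $t_N$.

**Step 4: the limit.** For dyadic $t$, the recursion (3.4) involves finitely many intervals, which do not depend on $N$. By Step 1 and induction, $R_t^N$ converges in $\mathbb M_t$-measure to a limit $R_t$.

By (3.5), the paths $R_{t_n}(A_{t_n,t}(b))$ extend one another as $n$ increases. Under $\mathbb M_t$ they are stopped Brownian paths, so they converge a.e. Call the limit $Q_t(b)$, and put $Q_0=R_0$. This field is predictable, and

$$Q_t(b)^{t_n}=R_{t_n}(A_{t_n,t}(b)).\tag{3.8}$$

The oscillation of $Q_t^N$ on $[t_n,t]$ is small in measure for large $n$, uniformly in $N$. So (3.5) implies that $Q_t^N\to Q_t$ in $\mathbb M_t$-measure.

For $F\in C_b(\mathbb C)$, the function $F_t(y)$ is jointly continuous, and (3.7) converges to (3.3). Bounded pointwise limits extend (3.3) to Borel $F$. Passing to the limit in (3.6) also shows that, for dyadic $t$, the map $R_t$ sends Lebesgue measure to $H_t$.

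**Step 5: the law of $H$.** Let $\phi,\psi$ be bounded nonanticipating Borel functionals such that

$$\phi_s=(\phi_t)_s-\int_s^t(\psi_r)_s\,dr\qquad\text{for }u\le s\le t.$$

Apply (3.3) to $F=\phi_t$ and to $F=\psi_r$. The stochastic Fubini theorem gives

$$H_t(\phi_t)=H_u(\phi_u)+\int_u^tH_s(\psi_s)\,ds+\int_u^t\!\!\int_0^{Z_s}\phi_s(Q_s(b))\,W(ds\,db).\tag{3.9}$$

Here $\phi$ and $\psi$ may also depend on an $\mathcal F_u$-measurable parameter.

Let $F\ge0$ be bounded and depend on the path up to time $T$. Let $v\ge0$ solve the log-Laplace equation $v_s=F_s-\frac12\int_s^T(v_r^2)_s\,dr$. Taking $\phi=v$ and $\psi=v^2/2$ in (3.9), Itô's formula yields

$$E[e^{-H_T(F)}\mid\mathcal F_s]=e^{-H_s(v_s)}.$$

This is the transition function of historical Brownian motion [20, Section II.8]. In particular $H$ has a continuous version, which we use from now on. The same argument applies to any solution of (1.4).

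**Step 6: dependence on $V$ only.** Let $W'$ be an independent white noise, and put

$$W''=1_{\{b\le Z_s\}}W+1_{\{b>Z_s\}}W'.$$

This is a white noise adapted to $(V,W')$. The processes $Y_{s,\cdot}(a\wedge Z_s)$ stay below $Z$, so they also solve (3.1) driven by $W''$. They are therefore adapted to $(V,W')$, and by (I) to $V$. The field $Q$ was built in a nonanticipating way from these processes alone. ∎

## 4. Uniqueness for the SPDE

We treat the three models together. Thus $X$ is an SBM or an FV process on $E=\mathbb R^d$, or a historical Brownian motion on $E=\mathbb C$, relative to a filtration $(\mathcal G_t)$. Put $Z=X(1)$. In this section, $V$ stands for $V^\circ$ in the FV case.

We recall some standard facts [5, 20]. The martingale problem determines the law $P_\mu$ of $X$, this law is Borel in $\mu$, and $X$ is Markov relative to $(\mathcal G_t)$. The martingales in the problem extend to a martingale measure $M$. The integral $\int\!\!\int h\,dM$ has quadratic variation $\int X_s(h_s^2)\,ds$, from which $\int X_s(h_s)^2ds$ is subtracted in the FV case.

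We use the finite measures $e^{-t}Z_t\,P(d\omega)\,dt\,da$ and $e^{-t}P(d\omega)\,dt\,X_t(dy)$, and write $\|\cdot\|$ for either $L^2$ norm.

A *labeling* is a predictable field $q_t(a)\in E$, $a\in(0,1]$, that maps Lebesgue measure to $X_t/Z_t$ for a.e. $(\omega,t)$. It is *invertible* if there is a predictable field $r_t(y)\in[0,1]$ with $r_t(q_t(a))=a$ a.e. In that case also $q_t(r_t(y))=y$ a.e.

For invertibility it suffices that, for a.e. $(\omega,t)$, the label $a$ is a.e. a measurable function of $q_t(a)$. One then takes for $r$ the conditional expectation of $a$ given $(\omega,t,q_t(a))$.

An invertible labeling defines a noise

$$V_t^q(\phi)=\int_0^t\!\!\int_E\phi(r_s(y))\,M(ds\,dy).$$

We call $q$ *generating* if it is invertible and $\mathcal F^X$-predictable, and $X$ is $\sigma(V^q)$-measurable.

**Theorem 4.1.** *Suppose that the following holds for every initial measure.*

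**(A)** *On some stochastic basis there are a copy of $X$ and an invertible labeling $q^*$ such that $(\mathcal G_t)$ is generated by $\mathcal G_0$ and $V^{q^*}$.*

*Then there is a rule that is generating under every $P_\mu$. With this rule the equation of the model is strongly well posed, and $\mathcal F^X=\mathcal F^V$.*

The strategy is to improve a noise by small changes until it generates. This idea comes from Vershik's theory of filtrations and its continuous-time versions [11, 12]. Category arguments are used in a similar way in ergodic theory [4].

Fix a complete metric $\varrho_E\le1$ on $E$. For invertible labelings, put

$$\mathsf d(q,q')=\|\varrho_E(q,q')\|+\|r-r'\|.$$

A *shuffle* is a process $\theta$ of the following form. There are rational times $0<s_1<\dots<s_{p+1}$ such that $\theta$ equals $\theta_j$ on $(s_j,s_{j+1}]$ and is the identity at all other times. Each $\theta_j$ is $\mathcal G_{s_j-}$-measurable and takes finitely many values. Each value is a map of $(0,1]$ that permutes the dyadic intervals of some length by translations. On $(s_j,s_{j+1}]$ we have

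$$dV^{q\circ\theta}(\phi)=dV^q(\phi\circ\theta_j^{-1}).\tag{4.1}$$

**Lemma 4.2.** *The invertible labelings are complete for $\mathsf d$. If $q$ is one of them, the labelings $q\circ\theta$, with $\theta$ a shuffle, are dense.*

*Proof.* If labelings $q^n$ converge to $q$ in measure, then $q$ is a labeling, and $h(q^n)\to h(q)$ in measure for every predictable $h$. This is clear for bounded $h$ that are continuous in $y$. It follows in general because such $h$ are dense in $L^2$, and composition with a labeling is an isometry. By approximation with finitely valued maps, $h$ may take its values in any separable metric space. The same statement holds for predictable measure-preserving maps of $(0,1]$ in place of labelings.

For a $\mathsf d$-Cauchy sequence, let $q$ and $r$ be the limits of $q^n$ and $r^n$. Then $\|r(q^n)-a\|=\|r-r^n\|\to0$, so $r(q)=a$. This proves completeness.

If $q^n$ and $q$ are invertible, then $\|r^n-r\|=\|r(q)-r(q^n)\|$. So convergence in measure implies convergence for $\mathsf d$.

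Finally, let $q$ and $q'$ be invertible. Then $r_t\circ q_t'$ is an invertible measure-preserving map of $(0,1]$, up to null sets. Dyadic permutations are dense among such maps for convergence in measure (the weak approximation theorem in [13]). Predictable sets can be approximated by finite unions of predictable rectangles. Hence $r\circ q'$ is a limit in measure of shuffles $\theta^n$, and $q\circ\theta^n\to q'$. ∎

Fix a Borel injection $\Xi$ of $C(\mathbb R_+,\mathcal M(E))$ into $[0,1]$. Fix also a sequence $\Phi_1,\Phi_2,\dots$ of bounded Lipschitz functions of finitely many coordinates $V_t(\phi)$, with $t$ rational and $\phi$ a monomial. We choose this sequence to be dense in $L^1$ of every law on these coordinates. Put

$$\operatorname{err}_l(q)=E|\Xi(X)-\Phi_l(V^q)|,\qquad\operatorname{err}(q)=\inf_l\operatorname{err}_l(q).$$

Then $X$ is $\sigma(V^q)$-measurable if and only if $\operatorname{err}(q)=0$. By the Itô isometry, there are constants $L_l$, independent of $\mu$, such that

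$$E|\Phi_l(V^q)-\Phi_l(V^{q'})|\le L_l\,\mathsf d(q,q').\tag{4.2}$$

**Lemma 4.3.** *Assume (A). For every invertible $\mathcal F^X$-predictable labeling $q$ and every $\varepsilon>0$, there is another such labeling $\hat q$ with $\mathsf d(q,\hat q)+\operatorname{err}(\hat q)<2\varepsilon$.*

*Proof.* The assertion depends only on the law of $X$, so we work on the basis in (A). By Lemma 4.2, there is a shuffle $\theta^*$ such that $q'=q^*\circ\theta^*$ satisfies $\mathsf d(q,q')<\varepsilon$.

Each $\theta_j^*$ is determined by $\mathcal G_0$ and the earlier values of $V^{q^*}$. By (4.1) and induction on $j$, we can therefore recover $V^{q^*}$ from $\mathcal G_0$ and $V^{q'}$. Hence $X$ is $\mathcal G_0\vee\sigma(V^{q'})$-measurable. So there is a finitely valued, $\mathcal G_0$-measurable index $\kappa$ with

$$E|\Xi(X)-\Phi_\kappa(V^{q'})|<\varepsilon.$$

Apply Lemma 4.2 again, this time approximating $q'$ by shuffles of $q$. By (4.2), there is a shuffle $\theta$ with

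$$\mathsf d(q,q\circ\theta)<\varepsilon,\qquad E|\Xi(X)-\Phi_\kappa(V^{q\circ\theta})|<\varepsilon.\tag{4.3}$$

Since $V^q$ is a functional of $X$, (4.1) shows that both quantities depend only on the joint law of $(X,\kappa,\theta_1,\dots,\theta_p)$.

It remains to remove the randomness that does not come from $X$. By the Markov property, $\kappa$ is independent of $X$. For the same reason, the conditional law of $(\kappa,\theta_1,\dots,\theta_j)$ given $X$ depends only on $(X_s)_{s\le s_j}$. Sampling these finitely valued variables one after another, we can realize their joint law with $X$ in the form

$$\kappa=h_0(u_0),\qquad\theta_j=h_j\big((X_s)_{s\le s_j},u_0,\dots,u_j\big),$$

where the $u_j$ are independent uniform variables, independent of $X$.

For each fixed value of $u=(u_0,\dots,u_p)$, the index is deterministic and the shuffle $\theta^u$ is $\mathcal F^X$-predictable. By (4.3), Fubini's theorem and Jensen's inequality, the mean over $u$ of

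$$\mathsf d(q,q\circ\theta^u)+\operatorname{err}(q\circ\theta^u)$$

is less than $2\varepsilon$. Some value of $u$ therefore gives the required $\hat q$. ∎

By (4.2), the sets $\{\operatorname{err}<1/n\}$ are open. So under (A), the generating labelings form a dense $G_\delta$ among the invertible $\mathcal F^X$-predictable labelings.

**Lemma 4.4.** *If a rule $q$ is generating under $P_\mu$, then the equation with initial measure $\mu$ is strongly well posed, and $\mathcal F^X=\mathcal F^V$.*

*Proof.* Write $X=\Psi(V^q)$, $P_\mu$-a.s., with $\Psi$ Borel.

*Uniqueness.* Any solution of the equation solves the martingale problem, and so has law $P_\mu$. Its martingale measure satisfies

$$\int_0^t\!\!\int_Eh_s(y)\,M(ds\,dy)=\int_0^t\!\!\int_0^1h_s(q_s(X,a))\,V(ds\,da).\tag{4.4}$$

This holds first for test functions, and then for all bounded predictable $h$. Taking $h=\phi\circ r$ gives $V^q=V$, so $X=\Psi(V)$.

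Moreover, $V$ is determined by $W$. This is clear in the FV case. In the other two cases $Z$ solves (3.1), which is pathwise unique. Hence two solutions with the same $W$ coincide.

*Existence.* Start with $X$ of law $P_\mu$. In the FV case, put $W(\psi)=V^q(\psi)+W'\int_0^1\psi$, where $W'$ is an independent Brownian motion. In the other cases, take an independent white noise $W'$ and put

$$W_t(\psi)=\int_0^t\!\!\int_0^1\psi(aZ_s)\,V^q(ds\,da)+\int_0^t\!\!\int_{Z_s}^\infty\psi(a)\,W'(ds\,da).$$

By Lévy's theorem, $W$ is a white noise. Since $q(r(y))=y$ a.e., $X$ solves the equation driven by $W$.

By the first part, $X$ is $\sigma(W)$-measurable. The increments of $W$ after time $t$ are independent of the past, so (I) shows that $X$ is adapted to $W$. The same functional of any other white noise is then a solution.

*Filtrations.* The process $V=V^q$ is adapted to $X$. Conversely, $X$ is adapted to $W$, and hence to $(V,W')$. By (I), it is adapted to $V$. ∎

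*Proof of Theorem 4.1.* We carry out the proof of Baire's theorem measurably in $\mu$.

Identify $E$ with $[0,1]$ by a Borel isomorphism, and let $q^0_t(w,\cdot)$ be the quantile function of $w_t/w_t(1)$. By (A), $X_t$ has no atoms for a.e. $(\omega,t)$. So $q^0$ is invertible under every $P_\mu$, its inverse being the distribution function.

Enumerate as $q^1,q^2,\dots$ the rules $q^0\circ\theta$, where the level sets of each $\theta_j$ belong to a fixed countable algebra generating $\sigma(w_s:s\le s_j)$. By Lemma 4.2, these rules are dense among the invertible $\mathcal F^X$-predictable labelings, for every $\mu$.

The quantities $\mathsf d(q^i,q^j)$ and $\operatorname{err}_l(q^i)$ are Borel in $\mu$. For the second, we use that each integral $\int\!\!\int h\,dM$, with $h$ bounded and predictable, has a Borel version valid under all $P_\mu$. This is clear for elementary $h$. It is preserved under bounded pointwise limits, because a rapidly convergent subsequence can be chosen measurably in $\mu=w_0$.

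Put $i_0=1$ and $k_0=0$. Given $(i_{n-1},k_{n-1})$, let $(i_n,l_n,k_n)$ be the first triple of positive integers, in a fixed enumeration, such that

$$\mathsf d(q^{i_n},q^{i_{n-1}})+2^{-k_n}<2^{-k_{n-1}},\qquad\operatorname{err}_{l_n}(q^{i_n})+L_{l_n}2^{-k_n}<1/n.$$

Such a triple exists by Lemma 4.3, density and (4.2). It is a Borel function of $\mu$.

The successive distances are summable. So $q^{i_n}$ converges, a.e. and for $\mathsf d$, to an invertible labeling. This limit lies within $2^{-k_n}$ of $q^{i_n}$, and by (4.2) its error is zero.

Define

$$q_t(w,a)=\lim_nq_t^{i_n(w_0)}(w,a)$$

at those $(t,w)$ where the limit exists for a.e. $a$. Use $q^0$ at all remaining points. This is a rule, and it is generating under every $P_\mu$. Lemma 4.4 completes the proof. ∎

## 5. Measure-valued processes

It remains to verify (A). We use the objects $Z,V,Q,H$ of Section 3. The main point is that the position of an individual determines its label.

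**Lemma 5.1.** *Fix $t>0$. Almost surely, the families of $(t_n,t]$ in $(0,Z_t]$ form finite partitions whose mesh tends to zero as $n\to\infty$. If $t_n>0$, then $Q_t(b)^{t_n}$ is constant on each family and takes different values on different families.*

*Proof.* The partitions are nested. The expected sum of the squared lengths is $\mu(1)(t-t_n)$, which tends to zero.

By (3.8), $Q_t(b)^{t_n}$ is the value of $R_{t_n}$ at the root. Given $\mathcal F_{t_n}$, the roots are Poisson points. The map $R_{t_n}$ sends Lebesgue measure to $H_{t_n}$, which has no atoms, because SBM has none at a positive time [20, Chapter III]. So these values are distinct. ∎

The next fact is classical for SBM [6]. We give a proof that covers both models.

**Lemma 5.2.** *If $d\ge2$ and $X$ is an SBM or an FV process, then $X_t$ is singular to Lebesgue measure for a.e. $(\omega,t)$.*

*Proof.* Let $p_h$ be the heat kernel. Let $v_t$ be the density of the absolutely continuous part of $X_t$, with $v_t=0$ for $t<0$.

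For fixed $(t,x)$, the process $X_s(p_{t-s}(x-\cdot))$, $s<t$, is a nonnegative continuous martingale. Almost surely it is bounded and has finite quadratic variation. In both models it follows that

$$\int_0^tX_s\big(p_{t-s}^2(x-\cdot)\big)\,ds<\infty.$$

Since $p_h^2=c_dh^{-d/2}p_{h/2}$ and $d\ge2$, we obtain

$$J(\omega,t,x):=\int_0^1(p_{h/2}*v_{t-h})(x)\,\frac{dh}h<\infty\quad\text{a.e.}$$

As $h\to0$, $p_{h/2}*v_{t-h}$ converges to $v_t$ in $L^1(\Omega\times[0,l]\times\mathbb R^d)$, for every $l$. The integral of $J$ over $\{J\le l,\ t\le l,\ |x|\le l\}$ is finite. Since $\int_0^1dh/h=\infty$, the integral of $v$ over this set must vanish. Let $l\to\infty$. ∎

For the FV process we need to change the speed of the motion. Let $\sigma_s=1$ or $\sigma_s=Z_s^{-1/2}1_{\{Z_s>0\}}$, and put

$$\xi_t(y)=y(0)+\int_0^t\sigma_s\,dy(s).$$

In the first case, $\xi_t(y)=y(t)$. In the second, the integral is a simple instance of the historical stochastic integral of Perkins [20, Chapter V], and we define it directly.

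Approximate $\sigma$ rapidly in $L^2(e^{-s}Z_s\,ds\,dP)$ by bounded elementary $\mathcal F^Z$-predictable processes $\sigma^n$. By (3.3), the corresponding sums satisfy

$$EH_t\big(|\xi_t^n-\xi_t^{n'}|^2\big)=d\,E\int_0^tZ_s(\sigma_s^n-\sigma_s^{n'})^2ds.$$

So they converge $H_t$-a.e., almost surely, to a nonanticipating Borel function $\xi_t$ of $(Z,y)$.

Let $\tilde X_t$ be the image of $H_t$ under $\xi_t$, and put $\tilde q_t(a)=\xi_t(Q_t(aZ_t))$. Apply (3.9) to $f(\xi_t^n)$ on each interval where $\sigma^n$ is constant, and let $n\to\infty$. For either choice of $\sigma$ this gives

$$\tilde X_t(f)=\mu(f)+\int_0^t\sigma_s^2\tilde X_s(\tfrac12\Delta f)\,ds+\int_0^t\!\!\int_0^1f(\tilde q_s(a))\,V(ds\,da).\tag{5.1}$$

By (5.1) and Doob's inequality, $\tilde X$ has a continuous version.

**Lemma 5.3.** *Suppose that $\tilde X_t$ is singular to Lebesgue measure for a.e. $(\omega,t)$. Then, for a.e. $(\omega,t)$ with $Z_t>0$, the label $a$ is a.e. a measurable function of $\tilde q_t(a)$.*

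*Proof.* Fix $t$ such that $\tilde X_t$ is a.s. singular. Let $s=t_n>0$, and let $B\subset\mathbb C$ be Borel. For $u\ge s$, split $H_u=H_u'+H_u''$ according to whether $y^s\in B$.

By the branching property, $H'$ and $H''$ are independent historical Brownian motions given $\mathcal F_s$. Let

$$\mathcal E=\mathcal F_s\vee\sigma\big(H_u',H_u''(1):u\ge s\big).$$

For bounded $F$ depending on the path up to time $t$,

$$E[H_t''(F)\mid\mathcal E]=\frac{H_t''(1)}{H_s''(1)}\,H_s''(F_s),\tag{5.2}$$

with $0/0=0$. Indeed, differentiating the Laplace functional shows that

$$E\Big[H_t''(F)\exp\Big(-\sum_i\lambda_iH_{u_i}''(1)\Big)\Bigm|\mathcal F_s\Big]$$

equals $H_s''(F_s)$ times a factor that does not involve $F$. This is because the log-Laplace solution for the total masses does not depend on the path. Comparison with $F=1$ gives (5.2).

Let $\tilde X_t'$ and $\tilde X_t''$ be the images of $H_t'$ and $H_t''$ under $\xi_t$. The process $Z$ is $\mathcal E$-measurable, and hence so is $\tilde X_t'$. Being singular, $\tilde X_t'$ is carried by the set where its derivative with respect to Lebesgue measure is infinite. This is an $\mathcal E$-measurable Lebesgue null set.

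By (5.2), on $\{Z_t>0\}$ the conditional mean of $\tilde X_t''$ is a convolution with a Gaussian law of variance $\int_s^t\sigma_u^2du>0$. So $\tilde X_t''$ a.s. gives no mass to this null set. Thus $\tilde X_t'\perp\tilde X_t''$.

Let $B$ run through a countable class that separates points. By Lemma 5.1, different families of $(t_n,t]$ have mutually singular images. So the position determines the family for all large $n$, and hence determines the label. ∎

*Proof of Theorem 1.2.* Take $\sigma=1$. By (5.1), $X=\tilde X$ is an SBM relative to $\mathcal G=\mathcal F^V$. By Lemmas 5.2 and 5.3, the labeling $q^*=\tilde q$ is invertible. As in (4.4), we have $V^{q^*}=V$. Thus (A) holds, and Theorem 4.1 provides the rule $q$.

To shorten the memory, put

$$q_t^\delta(w,a)=q_{t-j\delta}(w_{j\delta+\cdot},a)\qquad\text{for }j\delta\le t<(j+1)\delta.$$

Apply the Markov property at time $j\delta$, and the identity $\mathcal F_\delta^X=\mathcal F_\delta^V$ under each $P_\mu$. They show that the path of $X$ on $[j\delta,(j+1)\delta]$ is determined by $X_{j\delta}$ and the increments of $V^{q^\delta}$ on this interval. By induction on $j$, the rule $q^\delta$ is generating, and Lemma 4.4 applies. ∎

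*Proof of Theorem 1.3.* We use a time change of the kind employed by Konno and Shiga [15]. Let $\mu(1)=1$ and $\sigma=Z^{-1/2}1_{\{Z>0\}}$. Before the extinction time $\zeta$, Itô's formula and (5.1) show that $\nu=\tilde X/Z$ satisfies

$$d\nu_t(f)=\frac1{Z_t}\nu_t(\tfrac12\Delta f)\,dt+\frac1{Z_t}\int_0^1\big(f(\tilde q_t(a))-\nu_t(f)\big)V(dt\,da).$$

The process $Z$ is the stochastic exponential of a local martingale with quadratic variation $\int_0^tds/Z_s$. Since $Z_\zeta=0$, this clock tends to infinity at $\zeta$. Let $c$ be its inverse, and put

$$X_t=\nu_{c(t)},\qquad q_t^*=\tilde q_{c(t)},\qquad\hat W_t(\phi)=\int_0^{c(t)}Z_s^{-1}\,dV_s(\phi).$$

By Lévy's theorem, $\hat W$ is a white noise on $\mathbb R_+\times(0,1]$ relative to $(\mathcal F^V_{c(t)})$. It splits into the Brownian motion $\beta=\hat W(1)$ and the independent noise $\hat V(\phi)=\hat W(\phi-\int_0^1\phi)$. In terms of the latter,

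$$X_t(f)=\mu(f)+\int_0^tX_s(\tfrac12\Delta f)\,ds+\int_0^t\!\!\int_0^1f(q_s^*(a))\,\hat V(ds\,da).\tag{5.3}$$

We have $Z_{c(t)}=e^{\beta_t-t/2}=c'(t)$, so $V$ can be recovered from $\hat W$. By (I), it follows that $\mathcal F_{c(t)}^V=\mathcal F_t^{\hat W}$.

Consequently $q^*$ is predictable for $\mathcal G_t=\sigma(\beta)\vee\mathcal F_t^{\hat V}$. In this filtration $\hat V$ remains a martingale measure, and (5.3) shows that $X$ is an FV process.

The time change preserves Lebesgue null sets. Lemmas 5.2 and 5.3 therefore show that $q^*$ is invertible, and (5.3) gives $V^{q^*}=\hat V$. So (A) holds, and Theorem 4.1 applies.

Finally, evaluating $V^\circ$ on an orthonormal basis of the functions of mean zero gives independent Brownian motions that generate its filtration. ∎

*Proof of Theorem 1.4.* Take $X=H$, $\mathcal G=\mathcal F^V$ and $q_t^*(a)=Q_t(aZ_t)$. By Lemma 5.1, the path determines the label, so $q^*$ is invertible. Equation (3.3) gives $V^{q^*}=V$. Hence (A) holds, and Theorem 4.1 applies. ∎
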